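\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gs}{\mathcal{G}_{\Delta,\Delta}^{\sigma}}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\title{The Hard-Core Model on Bipartite Spectral Expanders:\\ A Short Proof at All Fugacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narang and Perkins gave an FPRAS and an efficient approximate sampler for the hard-core model, at every fugacity, on $\Delta$-regular bipartite graphs whose biadjacency matrix satisfies $\sigma_2(M_G)\le c(\Delta^2/\log(\e\Delta))^{1/3}$. We give a short, self-contained proof of their theorem. It needs only the weaker hypothesis
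\[
\sigma_2(M_G)\le \frac{c\,\Delta}{\log\Delta}.
\]

At high fugacity, one greedy counting argument shows both that the two phases dominate and that their defects are small. One spectral gap criterion, followed by rejection sampling, then gives the algorithms at both moderate and high fugacity. The proof uses no long-range order theorem, cluster expansion, Gaussian mixture identity or annealing.
\end{abstract}

\section{Introduction}

The hard-core model on a graph $G$ at fugacity $\lambda>0$ gives each member $I$ of the family $\I(G)$ of independent sets the probability
\[
\mu_{G,\lambda}(I)=\frac{\lambda^{|I|}}{Z_G(\lambda)},\qquad\text{where}\qquad Z_G(\lambda):=\sum_{I\in\I(G)}\lambda^{|I|}.
\]
An \emph{FPRAS} estimates $Z_G(\lambda)$ within a factor $1\pm\eps$ with probability at least $3/4$. An \emph{efficient approximate sampler} draws from $\mu_{G,\lambda}$ with total variation error below $\eps$. Both must take time polynomial in $|V(G)|$ and $1/\eps$.

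For maximum degree $\Delta$, such algorithms exist below the tree uniqueness threshold $\lambda_c(\Delta)\sim\e/\Delta$ \cite{Wei06}. Above it, the counting problem on bipartite graphs is $\#\mathbf{BIS}$-hard \cite{Cai16}, so work has concentrated on special classes of graphs. Jenssen, Keevash, and Perkins \cite{JKP20} used polymer models to treat expanders at high fugacity. On random regular bipartite graphs of large degree, that method reaches $\lambda=\Omega(\log\Delta/\Delta)$ \cite{CGSV22}, and Kocurek, Oveis Gharan, and Tjowasi \cite{KOT26} covered the remaining fugacities. Galanis and \v{S}tefankovi\v{c} \cite{GS26} have since given samplers on these random graphs for all $\Delta\ge3$ and $\lambda>\lambda_c(\Delta)$.

Narang and Perkins \cite{NP26} obtained algorithms at all fugacities from a spectral hypothesis alone. In their notation, $\Gs$ consists of the $\Delta$-regular bipartite graphs $G$, with sides $L$ and $R$ of size $n$, whose biadjacency matrix $M_G$ has second singular value at most $\sigma$. Their main theorem states that there are absolute constants $c,\Delta_0$ for which both algorithms exist on $\Gs$, for every $\lambda>0$, provided that
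\begin{equation}\label{eq:NP}
\Delta\ge\Delta_0\qquad\text{and}\qquad \sigma\le c\left(\frac{\Delta^2}{\log(\e\Delta)}\right)^{1/3}.
\end{equation}
We give a simpler proof, and it yields a stronger statement. Logarithms are natural, and we have not optimized constants.

\begin{theorem}\label{thm:all}
Fix $\Delta\ge20000$ and
\[
\sigma\le\frac{\Delta}{4000\log\Delta}.
\]
For each $\lambda>0$, the class $\Gs$ admits an FPRAS for $Z_G(\lambda)$ and an efficient approximate sampler for $\mu_{G,\lambda}$.
\end{theorem}

Since $\log^2\Delta\le\Delta$, we have $(\Delta^2/\log(\e\Delta))^{1/3}\le\Delta/\log\Delta$. Theorem~\ref{thm:all} therefore covers the whole range \eqref{eq:NP}, with $c=1/4000$. As in \cite{NP26}, the degree is fixed and the polynomial bounding the running time may depend on it. We also treat $\lambda$ as fixed, and count an arithmetic operation or a biased coin toss as one step.

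We keep the division of \cite{NP26} into two regimes. The first statement below is their Theorem~1.2, which we reprove.

\begin{theorem}\label{thm:moderate}
Fix $\Delta\ge3$ and $\xi\in(0,1)$. If $\lambda\sigma\le1-\xi$, then $\Gs$ admits an FPRAS for $Z_G(\lambda)$ and an efficient approximate sampler for $\mu_{G,\lambda}$.
\end{theorem}

The improvement comes from the second statement, whose fugacity threshold does not depend on $\sigma$.

\begin{theorem}\label{thm:high}
Fix $\Delta\ge3$. If
\begin{equation}\label{eq:high}
\sigma\le\frac{\Delta}{30}\qquad\text{and}\qquad\log(1+\lambda)\ge\frac{1000\log\Delta}{\Delta},
\end{equation}
then $\Gs$ admits an FPRAS for $Z_G(\lambda)$ and an efficient approximate sampler for $\mu_{G,\lambda}$.
\end{theorem}

For these $\sigma$, the threshold for $\log(1+\lambda)$ in \cite[Theorem~1.3]{NP26} has order $\sigma^2\log\Delta/\Delta^2$. That result also allows $\sigma$ close to $\Delta$ and counts deterministically. We do not recover these two features, which play no part in the all-fugacity theorem.

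\subsection{Covering by Tilted Measures at Moderate Fugacity}

Let $m(I)=|I\cap L|-|I\cap R|$ and $q=1-\Delta/n$. Narang and Perkins discovered that the tilt $q^{(m(I)-k)^2/2}$ cancels the top singular direction of $M_G$ in the mixing criterion of Chen, Chen, Chen, Yin, and Zhang \cite{CCCYZ25}. We use their tilt and redo that computation. They then return to the hard-core model through an infinite discrete Gaussian mixture, which has to be truncated and normalized.

We observe that no mixture identity is needed. Every tilt is at most $1$, and each $I$ has tilt exactly $1$ for one of the $2n+1$ values $|k|\le n$. This is enough for the rejection method of Karp, Luby, and Madras \cite{KLM89}.

\subsection{Spectral Containers at High Fugacity}

The high-fugacity proof in \cite{NP26} has three parts. Sets lying in neither phase are controlled by the long-range order theorem of Hadas and Peled \cite{HP26}, after its hypotheses are checked with return probabilities and Cheeger's inequality. Sets lying in both phases are controlled by an entropy estimate. Each phase is then handled by Tanner's inequality, the Koteck\'y--Preiss theorem and the cluster expansion algorithms of \cite{JKP20}.

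We use one estimate instead, Lemma~\ref{lem:container}. A set with $g\le4n/5$ neighbors has a greedily chosen subset of size $O(g/\Delta)$ that confines it to a container of size $O(g\sigma^2/\Delta^2)$. This shows directly that almost every independent set lies in a phase. It also shows that each phase, written with the polymer weights of \cite{JKP20}, satisfies the \emph{same} mixing criterion as the tilted measures. The overlap of the phases needs no estimate, because the rejection step removes it.

The tools have the following origins. Greedy containers go back to Kleitman and Winston \cite{KW82} and Sapozhenko \cite{Sap87,Sap01}, and Alon and R\"odl \cite{AR05} combined such an argument with eigenvalue bounds. Containers were used in polymer algorithms by Jenssen, Perkins, and Potukuchi \cite{JPP23} and by Jenssen, Malekshahian, and Park \cite{JMP24}. The latter reach $\lambda=\Omega(\log^2\Delta/\sqrt\Delta)$ assuming only vertex expansion. Markov chains on polymers were introduced as an algorithmic alternative to the cluster expansion in \cite{CGG21}, and Narang \cite{Nar26} uses the same rejection rule as we do to correct for overlapping polymer models. Our contribution is the spectral container estimate and the reduction of the whole theorem to it and a single mixing criterion.

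\subsection{Organization of the Paper}

Section~\ref{sec:prelim} proves the two general algorithmic lemmas. Section~\ref{sec:moderate} proves Theorem~\ref{thm:moderate}, and Section~\ref{sec:high} proves Theorem~\ref{thm:high}. Theorem~\ref{thm:all} is deduced in Subsection~\ref{sec:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and weights}

Let $G\in\Gs$ and $M=M_G$. Write $J$ for the all-ones matrix and $M_\perp:=M-\frac\Delta nJ$. By regularity, the constant vectors are singular vectors of $M$ for its largest singular value $\Delta$. Hence
\begin{equation}\label{eq:spectral}
\|M_\perp\|_{\mathrm{op}}=\sigma_2(M)\le\sigma .
\end{equation}
We write $N(A)$ for the set of neighbors of $A$. The graph $G^j$ joins distinct vertices at distance at most $j$ in $G$, and its maximum degree is at most $\Delta\sum_{i<j}(\Delta-1)^i\le\Delta^j$.

Let $w$ be a nonnegative weight function on a finite set, with total weight $W>0$. We call $w$ \emph{tractable} if, given $\eta\in(0,1)$, we can do both of the following in time polynomial in $n$, $1/\eps$ and $1/\eta$: sample from $w/W$ with total variation error at most $\eta$, and estimate $W$ within a factor $1\pm\eta$ with probability at least $1-\eta$.

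\subsection{A spectral gap criterion}

Let $X$ be a finite set, and let $w:2^X\to[0,\infty)$ have nonempty downward-closed support $\cF$. We write $S+x$ and $S-x$ for adding and deleting an element. By convention $w(S+x)=0$ if $x\in S$, and $w(S+x+y)=0$ unless $x,y$ are distinct and outside $S$. For $S\in\cF$, put
\[
r_S(x):=\frac{w(S+x)}{w(S)},\qquad U_S:=\{x:r_S(x)>0\},\qquad
K_S(x,y):=1-\frac{w(S)\,w(S+x+y)}{w(S+x)\,w(S+y)},
\]
where the matrix $K_S$ is indexed by $x,y\in U_S$. Its diagonal entries equal $1$.

The next criterion is that of \cite[Theorem~1.9]{CCCYZ25}. We include a proof by the Bochner method of \cite{BCDP06,KKO13}, which was applied to this criterion in \cite{GJM26}. The passage to counting is the usual self-reduction \cite{JVV86}.

\begin{lemma}\label{lem:gap}
Let $\delta\in(0,1)$ and $\rho\ge1$ be constants. Suppose that $X$ can be listed and $w$ evaluated in polynomial time, that $r_S(x)\le\rho$ for all $S\in\cF$ and $x\in X$, and that
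\begin{equation}\label{eq:criterion}
z^\T K_Sz\ge-(1-\delta)\sum_{x\in U_S}\frac{z_x^2}{r_S(x)}\qquad\text{for all }S\in\cF,\ z\in\mathbb R^{U_S}.
\end{equation}
Then $w$ is tractable.
\end{lemma}

\begin{proof}
We may assume $X\ne\varnothing$. Consider the chain on $\cF$ that adds $x$ at rate $r_S(x)$ and deletes each present element at rate $1$. It is irreducible, and its generator $\cL$ is self-adjoint for $\langle f,g\rangle=\sum_Sw(S)f(S)g(S)$. Given $f:\cF\to\mathbb R$, put $a_x(S)=f(S+x)-f(S)$. Then $\cL f=b-d$, where
\[
b(S)=\sum_{x\in U_S}r_S(x)a_x(S),\qquad d(S)=\sum_{x\in S}a_x(S-x).
\]
In the sums below, $a_x$ means $a_x(S)$ and terms of weight zero are omitted. We have $\cE:=-\langle f,\cL f\rangle=\sum_{S,x}w(S+x)a_x^2$. The second difference $a_{xy}:=a_x(S+y)-a_x(S)$ is symmetric in $x$ and $y$. Indexing each term by the smallest set that it involves gives
\begin{align*}
\langle b,b\rangle&=\sum_{S,x,y}w(S)\,r_S(x)r_S(y)\,a_xa_y,\\
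2\langle b,d\rangle&=\sum_{S,x,y}w(S+x+y)\bigl[(a_x+a_{xy})a_y+a_x(a_y+a_{xy})\bigr],\\
\langle d,d\rangle&=\cE+\sum_{S,x,y}w(S+x+y)(a_x+a_{xy})(a_y+a_{xy}).
\end{align*}
Combine these, and apply \eqref{eq:criterion} to the vectors $z_S=(r_S(x)a_x(S))_{x\in U_S}$:
\[
\langle\cL f,\cL f\rangle=\cE+\sum_Sw(S)\,z_S^\T K_Sz_S+\sum_{S,x,y}w(S+x+y)\,a_{xy}^2\ \ge\ \cE-(1-\delta)\cE=\delta\cE .
\]
Taking $f$ to be an eigenfunction shows that every nonzero eigenvalue of $-\cL$ is at least $\delta$.

The total rate out of any state is at most $\rho|X|$. So $\Id+\cL/(2\rho|X|)$ is a lazy reversible chain with stationary law $\pi\propto w$ and spectral gap at least $\kappa=\delta/(2\rho|X|)$. After $t$ steps from $\varnothing$, its total variation distance from $\pi$ is at most $\pi(\varnothing)^{-1/2}\e^{-\kappa t}$, by the standard $L^2$ bound \cite{DS91}. Since $\pi(\varnothing)\ge(1+\rho)^{-|X|}$, polynomially many steps suffice.

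To count, list $X$ as $x_1,x_2,\dots$, and let $W_i$ be the total weight of the subsets of $\{x_1,\dots,x_i\}$. The restriction of $w$ to these subsets inherits the hypotheses, so we can sample from it. Under that restriction, $x_i$ is absent with probability $W_{i-1}/W_i\ge1/(1+\rho)$. Polynomially many samples therefore estimate this ratio within a factor $1\pm\eta/(4|X|)$, with failure probability at most $\eta/|X|$. Dividing $W_0=w(\varnothing)$ by the product of the estimates gives the required approximation of $W_{|X|}$.
\end{proof}

\subsection{Covers and rejection sampling}

\begin{definition}
An \emph{$\eps$-cover} is a list of functions $c_1,\dots,c_\ell:\I(G)\to[0,1]$ such that, for $I\sim\mu_{G,\lambda}$, some $c_k(I)$ equals $1$ with probability at least $1-\eps$. The cover is \emph{tractable} if $\ell$ is polynomially bounded and, uniformly in $k$, the function $c_k$ is computable in polynomial time and the weight $c_k(I)\lambda^{|I|}$ is tractable.
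\end{definition}

The following is a weighted form of the union estimator of \cite{KLM89}.

\begin{lemma}\label{lem:cover}
Given a tractable $\eps$-cover with $\eps\le1/2$, one can in polynomial time sample from $\mu_{G,\lambda}$ with error $O(\eps)$, and estimate $Z_G(\lambda)$ within a factor $1\pm O(\eps)$ with probability $1-O(\eps)$. The implied constants are absolute.
\end{lemma}

\begin{proof}
Call $I$ \emph{covered} if some $c_k(I)=1$, and let $Z'\ge(1-\eps)Z_G(\lambda)$ be the sum of $\lambda^{|I|}$ over covered sets. Put $W_k=\sum_Ic_k(I)\lambda^{|I|}$ and $W=\sum_kW_k\le\ell Z_G(\lambda)$.

A \emph{trial} picks $k$ with probability $W_k/W$, picks $I$ with probability $c_k(I)\lambda^{|I|}/W_k$, and accepts if $k$ is the first index with $c_k(I)=1$. Each covered $I$ is picked and accepted with probability exactly $\lambda^{|I|}/W$. So an accepted set has the law $\mu_{G,\lambda}$ conditioned on being covered, and the acceptance probability is $p=Z'/W\ge1/(2\ell)$.

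Run $T=\lceil\ell/\eps^3\rceil$ trials. By Chebyshev's inequality, the accepted fraction $\widehat p$ lies within a factor $1\pm\eps$ of $p$ with probability at least $1-2\eps$. Return $\widehat pW$ as the estimate, and the first accepted set (or $\varnothing$ if there is none) as the sample. These have the stated accuracy.

To implement the trials, use tractability with $\eta=\eps/T$. All the estimates of the $W_k$ are accurate except with probability $\ell\eta\le\eps$. In that case $W$ is known within a factor $1\pm\eta$, and each trial is within total variation distance $O(\eta)$ of an exact one. The additional error is $O(T\eta)=O(\eps)$.
\end{proof}

After rescaling $\eps$, each of Theorems~\ref{thm:moderate} and~\ref{thm:high} thus reduces to finding a tractable $\eps$-cover.

\section{Proof of Theorem \ref{thm:moderate}}\label{sec:moderate}

Graphs with $n<\Delta/\xi$ have bounded size and are handled by enumeration. So assume that $q:=1-\Delta/n\ge1-\xi$. Let $s_v=1$ for $v\in L$ and $s_v=-1$ for $v\in R$, so that $m(I)=\sum_{v\in I}s_v$. Take the tilts of \cite{NP26},
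\[
c_k(I):=q^{(m(I)-k)^2/2},\qquad k=-n,\dots,n .
\]
They lie in $[0,1]$, and $c_{m(I)}(I)=1$, so they cover every independent set. By Lemma~\ref{lem:cover}, the following lemma completes the proof.

\begin{lemma}
If $\lambda\sigma\le1-\xi$ and $|k|\le n$, then $w(I)=c_k(I)\lambda^{|I|}$ is tractable.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:gap} with $X=L\sqcup R$ and $\cF=\I(G)$. Fix $S\in\I(G)$ and put $j=m(S)-k$. For $v\in U_S$, the ratio $r_S(v)$ equals $r_L:=\lambda q^{1/2+j}$ if $v\in L$, and $r_R:=\lambda q^{1/2-j}$ if $v\in R$. Since $|j|\le2n$ and $q^{-1}=1+\Delta/(nq)$, both are at most the constant $\lambda\e^{2\Delta/(1-\xi)}$.

Let $u,v\in U_S$ be distinct. Adding $u$ to $S$ multiplies $r_S(v)$ by $0$ if $u$ and $v$ are adjacent, and by $q^{s_us_v}$ otherwise. Thus $K_S(u,v)=1-q$ if they are on the same side. For $u\in L$ and $v\in R$,
\[
K_S(u,v)=1-\frac{1-M_{uv}}{q}=\frac{(M_\perp)_{uv}}{q}.
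\]
The two diagonal blocks of $K_S$ have the form $(1-q)J+q\,\Id$ and are positive semidefinite. For $z=(z_L,z_R)\in\mathbb R^{U_S}$, the bound \eqref{eq:spectral} and the AM--GM inequality now give
\[
z^\T K_Sz\ge-\frac{2\sigma}{q}\|z_L\|_2\|z_R\|_2\ge-\frac{\sigma\sqrt{r_Lr_R}}{q}\left(\frac{\|z_L\|_2^2}{r_L}+\frac{\|z_R\|_2^2}{r_R}\right).
\]
Finally, $\sigma\sqrt{r_Lr_R}/q=\lambda\sigma/\sqrt q\le\sqrt{1-\xi}$. So \eqref{eq:criterion} holds with $\delta=1-\sqrt{1-\xi}$.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

Assume \eqref{eq:high} and write $\Lambda:=1+\lambda$, so that $\Lambda^\Delta\ge\Delta^{1000}$. A nonempty subset $\gamma$ of one side is \emph{linked} if it is connected in $G^2$. Following \cite{JKP20}, give it the weight
\[
w_\gamma:=\lambda^{|\gamma|}\Lambda^{-|N(\gamma)|}.
\]
The \emph{components} of a subset of one side are its maximal linked subsets. Taking components is a bijection from the subsets of $L$ to the families of linked subsets of $L$ with pairwise disjoint neighborhoods. If $I\cap L=A$, then $I\cap R$ can be any subset of $R\setminus N(A)$. Hence
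\begin{equation}\label{eq:marginal}
\sum_{I\in\I(G):\,I\cap L=A}\lambda^{|I|}=\lambda^{|A|}\Lambda^{n-|N(A)|}=\Lambda^n\prod_{\gamma\text{ a component of }A}w_\gamma .
\end{equation}
The same holds for $R$. Taking $A=\varnothing$ shows that $Z_G(\lambda)\ge\Lambda^n$.

\subsection{Containers from the singular spectrum}

\begin{lemma}\label{lem:container}
For every vertex $v$ and every real $g$ with $0\le g\le4n/5$,
\[
\sum_{\substack{\gamma\text{ linked}\\ v\in N(\gamma),\ |N(\gamma)|\le g}}\lambda^{|\gamma|}\le\Lambda^{g/4}.
\]
\end{lemma}

\begin{proof}
By symmetry, take $v\in R$. Let $\gamma\subseteq L$ occur in the sum. Start with $F=\varnothing$, and as long as some $u\in\gamma$ has at least $\Delta/10$ neighbors outside $N(F)$, add the first such $u$ to $F$. At the end, $1\le|F|\le t:=\lfloor10g/\Delta\rfloor$ and
\[
\gamma\subseteq C(F):=\{u\in L:|N(u)\cap N(F)|>9\Delta/10\}.
\]

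\emph{The container $C(F)$ is small.} Since $|N(F)|\le g\le4n/5$, each $u\in C(F)$ satisfies
\[
(M_\perp\one_{N(F)})_u=|N(u)\cap N(F)|-\frac\Delta n|N(F)|>\frac{\Delta}{10}.
\]
By \eqref{eq:spectral}, $|C(F)|\Delta^2/100\le\|M_\perp\one_{N(F)}\|_2^2\le\sigma^2g$, and so $|C(F)|\le g/9$. The sets $\gamma$ that produce a given $F$ therefore contribute at most $\sum_{A\subseteq C(F)}\lambda^{|A|}\le\Lambda^{g/9}$.

\emph{There are few sets $F$.} Every $u\in\gamma$ shares a neighbor with some $\phi(u)\in F$, and we may take $\phi(u)=u$ for $u\in F$. If $u,u'\in\gamma$ are at distance $2$, then $\phi(u),\phi(u')$ are at distance at most $6$. Also $v$ is within distance $3$ of $F$. So $F\cup\{v\}$ is connected in $G^6$. Going around a spanning tree, and repeating an edge if necessary, exhibits it as the vertex set of a walk of length $2t$ from $v$ in $G^6$. The number of possible sets $F$ is thus at most
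\[
\Delta^{12t}\le\Delta^{120g/\Delta}\le\Lambda^{0.12g}.
\]
The lemma follows because $1/9+0.12<1/4$.
\end{proof}

In particular, for every vertex $v$ and positive integer $g\le4n/5$,
\begin{equation}\label{eq:decay}
\sum_{\substack{\gamma\text{ linked}\\ v\in N(\gamma),\ |N(\gamma)|=g}}w_\gamma\le\Lambda^{-3g/4}.
\end{equation}

\subsection{Covering the Hard-Core Measure by Two Phases}

Define $h$ by $\Lambda^{h/2}=3n^2/\eps$, so that $h=O_\Delta(\log(n/\eps))$. If $n<5h+10\Delta$, then $4^n$ is polynomial in $n/\eps$, and we count and sample by enumeration. So assume that
\begin{equation}\label{eq:large}
n\ge5h+10\Delta .
\end{equation}
A \emph{polymer} is a linked set $\gamma$ with $|N(\gamma)|\le h$. Let $c_L(I)=1$ if every component of $I\cap L$ is a polymer, and $c_L(I)=0$ otherwise. Define $c_R$ in the same way.

\begin{lemma}\label{lem:phases}
The pair $c_L,c_R$ is an $\eps$-cover.
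\end{lemma}

\begin{proof}
If $c_L(I)=c_R(I)=0$, then one of the following two cases occurs.

\emph{Case 1: $I\cap L$ or $I\cap R$ has a component $\gamma$ with $h<|N(\gamma)|\le4n/5$.} On the sets $A$ having a given $\gamma$ as a component, the map $A\mapsto A\setminus\gamma$ is injective and divides the weight \eqref{eq:marginal} by $w_\gamma$. So $\gamma$ is a component with probability at most $w_\gamma$. Summing \eqref{eq:decay} over $v$ and $g$ bounds the probability of this case by $2n^2\Lambda^{-3h/4}$.

\emph{Case 2: both $I\cap L$ and $I\cap R$ have a component with more than $4n/5$ neighbors.} Grow a linked subset of each of these components, one vertex at a time. Each step adds at most $\Delta$ neighbors. So there are linked sets $\gamma\subseteq I\cap L$ and $\gamma'\subseteq I\cap R$ whose neighborhoods have sizes in $(4n/5-\Delta,\,4n/5]$. The rest of $I$ avoids both neighborhoods, which leaves it at most $2n/5+2\Delta$ vertices to choose from. By Lemma~\ref{lem:container}, summed over $v$, the total of $\lambda^{|\gamma|}$ over all possible $\gamma$ is at most $n\Lambda^{n/5}$, and likewise for $\gamma'$. Using $Z_G(\lambda)\ge\Lambda^n$ and \eqref{eq:large}, this case has probability at most
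\[
\frac{(n\Lambda^{n/5})^2\,\Lambda^{2n/5+2\Delta}}{\Lambda^n}=n^2\Lambda^{2\Delta-n/5}\le n^2\Lambda^{-h}.
\]

Together the two cases have probability at most $3n^2\Lambda^{-h/2}=\eps$.
\end{proof}

\subsection{Verifying the Spectral Gap Criterion}

\begin{lemma}\label{lem:polymer}
The weights $c_L(I)\lambda^{|I|}$ and $c_R(I)\lambda^{|I|}$ are tractable.
\end{lemma}

\begin{proof}
By symmetry we treat $c_L$. Let $X$ be the set of polymers in $L$. Regularity gives $|\gamma|\le|N(\gamma)|\le h$, so each polymer is the vertex set of a walk of length at most $2h$ in $G^2$. Hence $X$ can be listed in time $\operatorname{poly}(n)\,\Delta^{O(h)}$, which is polynomial.

For $S\subseteq X$, let $w(S)=\prod_{\gamma\in S}w_\gamma$ if the members of $S$ have pairwise disjoint neighborhoods, and $w(S)=0$ otherwise. It suffices to show that $w$ is tractable. Indeed, by \eqref{eq:marginal}, the total of $c_L(I)\lambda^{|I|}$ is $\Lambda^n$ times the total of $w$. To sample $I$, draw $S$ according to $w$, let $A$ be the union of its members, and add each vertex of $R\setminus N(A)$ to $A$ independently with probability $\lambda/\Lambda$.

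We check the hypotheses of Lemma~\ref{lem:gap}. For $\gamma,\gamma'\in U_S$ we have $r_S(\gamma)=w_\gamma$, and $K_S(\gamma,\gamma')$ is the indicator that $N(\gamma)$ meets $N(\gamma')$. Put $\beta_\gamma=|N(\gamma)|\,w_\gamma$. Since $(\log g)/g$ decreases for $g\ge3$, condition \eqref{eq:high} gives $\Lambda^g\ge g^{1000}$ for all $g\ge\Delta$. Every polymer has $\Delta\le|N(\gamma)|\le h\le4n/5$, so \eqref{eq:decay} gives, for each $v\in R$,
\[
\sum_{\gamma\in X:\,v\in N(\gamma)}\beta_\gamma\le\sum_{g\ge\Delta}g\Lambda^{-3g/4}\le\sum_{g\ge3}g^{-2}\le\frac12 .
\]
In particular $w_\gamma\le1$, so we may take $\rho=1$. Summing over $v\in N(\gamma)$ gives
\[
\sum_{\gamma'\in U_S}K_S(\gamma,\gamma')\beta_{\gamma'}\le\frac{|N(\gamma)|}{2}=\frac{\beta_\gamma}{2w_\gamma}.
\]
Now use $2|z_\gamma z_{\gamma'}|\le z_\gamma^2\beta_{\gamma'}/\beta_\gamma+z_{\gamma'}^2\beta_\gamma/\beta_{\gamma'}$ and the symmetry of $K_S$ to obtain
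\[
|z^\T K_Sz|\le\sum_{\gamma\in U_S}\frac{z_\gamma^2}{\beta_\gamma}\sum_{\gamma'\in U_S}K_S(\gamma,\gamma')\beta_{\gamma'}\le\frac12\sum_{\gamma\in U_S}\frac{z_\gamma^2}{w_\gamma}.
\]
So \eqref{eq:criterion} holds with $\delta=1/2$.
\end{proof}

The functions $c_L$ and $c_R$ are computed by finding components. Lemmas~\ref{lem:phases} and~\ref{lem:polymer} thus provide a tractable $\eps$-cover, and Lemma~\ref{lem:cover} gives Theorem~\ref{thm:high}.

\subsection{Proof of Theorem \ref{thm:all}}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $\lambda_0=2000\log\Delta/\Delta$, which is at most $1$ for $\Delta\ge20000$. If $\lambda\le\lambda_0$, then $\lambda\sigma\le1/2$, and Theorem~\ref{thm:moderate} applies with $\xi=1/2$. If $\lambda>\lambda_0$, then $\log(1+\lambda)\ge\lambda_0/2=1000\log\Delta/\Delta$. Since also $\sigma\le\Delta/30$, Theorem~\ref{thm:high} applies.
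\end{proof}

\section*{Statement on AI Use}

This paper, including its proofs, was produced by an AI system.

\end{document}
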